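\documentclass[a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Part}{\mathfrak{P}}
\newcommand{\TT}{\widetilde{T}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Computing growth functions of braid monoids\\
directly from counts of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Gebhardt's theorem that the growth function of the
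braid monoid $B_n^+$ with respect to its simple elements can be computed from a
$p(n)\times p(n)$ matrix, obtained in subexponential time by counting bipartite
graphs.  It suffices to multiply each row of the table of graph counts by a
signed multinomial coefficient.  This removes the refinement matrix and the
M\"obius inversion on classes of states from the proof, and it lowers the time
bound from $O(2198^{\sqrt n})$ to $O(170^{\sqrt n})$.
\end{abstract}


\section{Introduction}\label{S:Intro}

Consider a monoid $M$ generated by a finite set $D$.  Write $|x|$ for the least
number of factors from $D$ needed to express $x\in M$, and $g_\ell$ for the
number of elements with $|x|\le\ell$.  The \emph{spherical growth function} is
the series
\[
  \gr(t)=\sum_{x\in M}t^{|x|}=(1-t)\sum_{\ell\ge0}g_\ell\,t^\ell\;.
\]
When a finite state automaton accepts exactly one shortest word for each
element, the coefficients can be read off the powers of its transition matrix.
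The cost of doing so depends on the number of states.

For the braid monoid $B_n^+$, generated by its simple elements, such automata
with $n!$ and with $2^{n-1}$ states are classical~\cite{Charney,Epstein}.
Dehornoy~\cite{Dehornoy} showed that a matrix indexed by the $p(n)$ partitions
of $n$ suffices.  Gebhardt~\cite{Gebhardt} found such a reduction
independently, and he showed how to obtain the small matrix without running
through the $2^{n-1}$ states.  Let $N_{\alpha,\beta}$ be the number of simple
vertex-labelled bipartite graphs with degree sequences $\alpha$ and $\beta$.
Gebhardt's result has three parts:
\begin{enumerate}[label=(\alph*)]
\item In the automaton with $2^{n-1}$ states, which are the sets of atoms, the
  transitions from a given state to the supersets of a given non-empty set are
  counted by one of the numbers $N_{\alpha,\beta}$
  \cite[Theorem~4.3]{Gebhardt}.
\item The growth function can be read off the powers of a $p(n)\times p(n)$
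  matrix built from these numbers.
\item This matrix can be computed in time $O(d^{\sqrt n})$ with $d<2198$.
\end{enumerate}

Both authors arrive at their matrices by merging states.  To count the
transitions into a merged state one must know exactly where a transition ends,
whereas (a) only gives a containment.  In~\cite{Gebhardt} the gap is bridged by
a M\"obius inversion on subsets, a second M\"obius inversion that expresses the
first one through a matrix counting refinements of partitions, and an algorithm
for that matrix.
\smallskip

In this paper we prove (a), (b) and (c) without merging states.  For a
partition $\alpha$ of an integer $m$ into $r$ parts, $m_i$ of which equal $i$,
put
\begin{equation}\label{E:Weight}
  w_\alpha=(-1)^{m-r}\,\frac{r!}{m_1!\,m_2!\cdots}\;.
\end{equation}
With $\alpha$ and $\beta$ ranging over the partitions of $n$, and with
$\iota=[1,\ldots,1]$, we show that
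\begin{equation}\label{E:Main}
  g_\ell=(G^\ell)_{\iota,\iota}\;,\qquad\text{where}\quad
  G_{\alpha,\beta}=w_\alpha\,N_{\alpha,\beta}\;.
\end{equation}
The idea is to apply inclusion--exclusion to the atoms that \emph{violate} the
normal form condition.  Each simple factor is then required to start with
certain atoms and forbidden to finish with certain others, and this is exactly
the kind of condition that the graphs count.  The passage from the graph count
to (b) thus becomes a single alternating sum (Lemma~\ref{L:Step}), and for (c)
only the numbers $N_{\alpha,\beta}$ remain to be computed.  The only facts
about braids that we use are the normal form and the description of simple
elements by permutations.

The ingredients have precedents.  For (a) we replace the lattice computations
and the two graph constructions of~\cite{Gebhardt} by the classical encoding of
permutations by words (standardisation).  Dehornoy
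\cite[Section~3.1]{Dehornoy} uses this encoding for the companion count in
which atoms are required at both ends, and our proof of (a) is an adaptation of
his argument.  The case $\ell=2$ of~\eqref{E:Main} is equivalent to the
enumeration of pairs of permutations by Carlitz, Scoville and
Vaughan~\cite{CSV}, which was applied to braids in~\cite{Dehornoy}.  The
alternating sum is also implicit in the closing remarks of Hivert, Novelli and
Thibon~\cite{HNT}.  They identify the $n!\times n!$ matrix of normal pairs with
the inverse of a noncommutative Bessel function from~\cite{NT}, and they note
that it descends to symmetric functions.  Finally, recursions on sorted degree
sequences are used to compute $N_{\alpha,\beta}$ in~\cite{Gebhardt,MH}; ours
removes one edge at a time instead of one vertex.  Our contribution is the
formula~\eqref{E:Main} for all $\ell$, which we have not seen stated, and the
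resulting proof of (b) and (c).

The paper is organised as follows.
Section~\ref{S:Counting} computes the numbers $N_{\alpha,\beta}$.
Section~\ref{S:Background} states the standard facts on braids.
Section~\ref{S:Growth} proves (a) and (b).
Section~\ref{S:Cost} deduces (c), with $170$ in place of $2198$, and shows that
Gebhardt's own matrix can be recovered from $G$ by a change of basis.


\section{Counting bipartite graphs edge by edge}\label{S:Counting}

Given integer sequences $A=[a_1,\ldots,a_r]$ and $B=[b_1,\ldots,b_k]$, let
$N_{A,B}$ be the number of simple bipartite graphs with vertex classes
$\{u_1,\ldots,u_r\}$ and $\{v_1,\ldots,v_k\}$ in which each $u_i$ has degree
$a_i$ and each $v_j$ has degree $b_j$.  This number is $0$ if an entry is
negative.  It does not change if we exchange $A$ and $B$, permute the entries
of either, or append zeros.

For $k\ge1$ and $0\le j\le r$, let $N^j_{A,B}$ count those graphs in which all
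neighbours of $v_k$ are among $u_1,\ldots,u_j$.  Thus $N^r_{A,B}=N_{A,B}$.

\begin{lemma}\label{L:Recursion}
The number $N^0_{A,B}$ equals $N_{A,[b_1,\ldots,b_{k-1}]}$ if $b_k=0$, and it
is $0$ otherwise.  For $j\ge1$,
\[
  N^j_{A,B}=N^{j-1}_{A,B}+N^{j-1}_{A',B'}\;,
\]
where $A'$ and $B'$ are obtained by lowering $a_j$ and $b_k$ by $1$ and then
sorting the entries in positions $j,\ldots,r$ of the first sequence into
non-increasing order.
\end{lemma}
\begin{proof}
For $j=0$ the vertex $v_k$ is isolated.  For $j\ge1$, either the edge $u_jv_k$
is absent, or it is present and we delete it.  The sorting does not affect the
count, since the definition of $N^{j-1}$ treats $u_j,\ldots,u_r$ alike.
\end{proof}

\begin{corollary}\label{C:Counting}
The numbers $N_{\alpha,\beta}$ for all partitions $\alpha,\beta$ of $n$ can be
computed in time $n^{O(1)}p(n)^2$.
\end{corollary}
\begin{proof}
Tabulate $N^j_{A,B}$ for all non-increasing sequences $A$ and $B$ of
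non-negative integers, of lengths $r=n$ and $k\le n$, that have a common sum
$m\le n$.  There are at most $p(n)^2$ entries for each triple $(j,k,m)$.  In
Lemma~\ref{L:Recursion}, the sequences $A'$ and $B'$ are again non-increasing,
so $N^{j-1}_{A',B'}$ is in the table or is $0$.  We can therefore fill the
table in order of increasing $k$ and, for fixed $k$, increasing $j$, starting
from $N_{[0,\ldots,0],[\,]}=1$.  Each entry takes at most one sort, two
look-ups and one addition of integers bounded by $2^{n^2}$.
\end{proof}


\section{Simple elements and normal forms}\label{S:Background}

The facts in this section are standard; see \cite[Chapter~9]{Epstein} and
\cite{Charney,ElRifaiMorton}.

Let $n\ge2$, let $\A=\{\sigma_1,\ldots,\sigma_{n-1}\}$ be the set of atoms of
$B_n^+$, and let $D$ be the set of \emph{simple elements}, the positive braids
in which no two strands cross twice.  Sending $s\in D$ to the permutation
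$\pi_s$ of its strands is a bijection $D\to\Sym_n$.  The atoms that divide $s$
on the left and on the right form its \emph{starting set} and its
\emph{finishing set}, which are
\[
  S(s)=\{\sigma_i\mid\pi_s(i)>\pi_s(i+1)\}\;,\qquad
  F(s)=\{\sigma_i\mid\pi_s^{-1}(i)>\pi_s^{-1}(i+1)\}\;.
\]
Each of these is empty precisely when $s=1$.

Call $(x_1,\ldots,x_\ell)\in D^\ell$ \emph{normal} if
$S(x_{i+1})\subseteq F(x_i)$ for $1\le i<\ell$.  Every $x\in B_n^+$ is the
product of a unique normal sequence without trivial terms, its \emph{normal
form}, and this sequence has length $|x|$.  In a normal sequence, $1$ may
follow any term, and only $1$ may follow $1$.  Padding normal forms with
trivial terms therefore shows that
\begin{equation}\label{E:Ball}
  g_\ell\ \text{ is the number of normal sequences in }D^\ell\;.
\end{equation}

The automaton $\T$ referred to in (a) has the subsets of $\A$ as states.  It
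starts in $\A$ and accepts in every state except $\emptyset$.  On reading
$s\in D$ in the state $X$, it moves to $F(s)$ if $S(s)\subseteq X$, and to
$\emptyset$ otherwise.


\section{The growth function of \texorpdfstring{$B_n^+$}{the braid monoid}}
\label{S:Growth}

A set $X\subseteq\A$ divides $\{1,\ldots,n\}$ into $n-|X|$ intervals, its
\emph{blocks}, by the rule that $i$ and $i+1$ share a block if and only if
$\sigma_i\in X$.  Let $\deg(X)$ list the sizes of the blocks from left to
right, and let $\tau(X)$ be the partition of $n$ with these parts.  Every
sequence of positive integers with sum $n$ is $\deg(X)$ for exactly one $X$.
As the multinomial coefficient in~\eqref{E:Weight} counts the orderings of the
parts of $\alpha$, every partition $\alpha$ of $n$ satisfies
\begin{equation}\label{E:SignedCount}
  w_\alpha=\sum_{X\subseteq\A,\ \tau(X)=\alpha}(-1)^{|X|}\;.
\end{equation}

\begin{theorem}\label{T:Graphs}
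For all $Y,Z\subseteq\A$, the number of $s\in D$ with $Y\subseteq S(s)$ and
$Z\cap F(s)=\emptyset$ is $N_{\deg(Z),\deg(Y)}$.  The same holds with $S$ and
$F$ exchanged.
\end{theorem}
\begin{proof}
Let $O_1,\ldots,O_r$ be the blocks of $Z$ and $P_1,\ldots,P_k$ those of $Y$,
from left to right.  For $s\in D$, put $f_s(i)=a$ if $\pi_s(i)\in O_a$.  The
condition $Z\cap F(s)=\emptyset$ says that $\pi_s$ maps each fibre
$f_s^{-1}(a)$ onto $O_a$ in increasing order.  So the elements $s$ satisfying
it correspond bijectively to the maps $f:\{1,\ldots,n\}\to\{1,\ldots,r\}$ that
take each value $a$ exactly $|O_a|$ times, and for these elements
\[
  \pi_s(i)>\pi_s(i+1)\iff f_s(i)>f_s(i+1)\;.
\]
Hence $Y\subseteq S(s)$ says that $f_s$ decreases strictly on each $P_b$.  A
strictly decreasing sequence is the same thing as its set of values, so we are
counting the families of sets $f(P_b)\subseteq\{1,\ldots,r\}$ of sizes $|P_b|$
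in which each $a$ occurs $|O_a|$ times.  Reading $f(P_b)$ as the neighbourhood
of $v_b$, these are the graphs counted by $N_{\deg(Z),\deg(Y)}$.
Inverting $\pi_s$ exchanges $S$ and $F$.
\end{proof}

The second statement, with $Z=\A\setminus X$, is assertion (a):

\begin{corollary}[{\cite[Theorem~4.3]{Gebhardt}}]\label{C:Transitions}
Let $X,Y\subseteq\A$ with $Y\ne\emptyset$.  Exactly
$N_{\deg(Y),\deg(\A\setminus X)}$ transitions of $\T$ lead from $X$ to a state
containing $Y$.\qed
\end{corollary}

\begin{notation}
Let $\Part$ be the set of partitions of $n$, and let $(e_\alpha)$ be the
standard basis of $\ZZ^\Part$.  Recall that $\iota=[1,\ldots,1]$ and that
$G\in\ZZ^{\Part\times\Part}$ has the entries
$G_{\alpha,\beta}=w_\alpha N_{\alpha,\beta}$.  For $X\subseteq\A$, put
\[
  \rho(X)=\sum_{Y\subseteq\A\setminus X}(-1)^{|Y|}\,e_{\tau(Y)}\;.
\]
Only $Y=\emptyset$ has $\tau(Y)=\iota$.  Thus $\rho(\A)=e_\iota$, and the
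$\iota$-coordinate of every $\rho(X)$ is $1$.
\end{notation}

\begin{lemma}\label{L:Step}
For every $X\subseteq\A$,
\[
  G\rho(X)=\sum_{s\in D,\ S(s)\subseteq X}\rho\big(F(s)\big)\;.
\]
\end{lemma}
\begin{proof}
For $Y\subseteq\A$, equation~\eqref{E:SignedCount} and then
Theorem~\ref{T:Graphs} give
\[
  Ge_{\tau(Y)}
  =\sum_{Z\subseteq\A}(-1)^{|Z|}N_{\deg(Z),\deg(Y)}\,e_{\tau(Z)}
  =\sum_{s\in D,\ Y\subseteq S(s)}\rho\big(F(s)\big)\;.
\]
Multiply by $(-1)^{|Y|}$ and sum over $Y\subseteq\A\setminus X$.  The left side
becomes $G\rho(X)$.  On the right, the term belonging to $s$ acquires the
coefficient $\sum_{Y\subseteq S(s)\setminus X}(-1)^{|Y|}$, which is $1$ if
$S(s)\subseteq X$ and $0$ otherwise.
\end{proof}

Assertion (b) follows at once.

\begin{theorem}\label{T:Growth}
One has $g_\ell=(G^\ell)_{\iota,\iota}$ for all $\ell\ge0$.  Thus the growth
function of $B_n^+$ with respect to $D$ is
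\[
  \gr(t)=(1-t)\,\big((I-tG)^{-1}\big)_{\iota,\iota}\;.
\]
\end{theorem}
\begin{proof}
The case $\ell=0$ is clear.  For $\ell\ge1$, start from $e_\iota=\rho(\A)$ and
apply Lemma~\ref{L:Step} $\ell$ times to get
\begin{equation}\label{E:Power}
  G^\ell e_\iota
  =\sum_{(x_1,\ldots,x_\ell)\text{ normal}}\rho\big(F(x_\ell)\big)\;.
\end{equation}
Now take $\iota$-coordinates and use~\eqref{E:Ball}.
\end{proof}

\begin{example}
For $B_4^+$, order the partitions as $[4]$, $[3,1]$, $[2,2]$, $[2,1,1]$,
$[1,1,1,1]$.  Their weights $w_\alpha$ are $-1,2,1,-3,1$, and
\[
 N=\begin{pmatrix*}[r]
    0&0&0&0&1\\ 0&0&0&1&4\\ 0&0&1&2&6\\ 0&1&2&5&12\\ 1&4&6&12&24
   \end{pmatrix*},
 \qquad
 G=\begin{pmatrix*}[r]
    0&0&0&0&-1\\ 0&0&0&2&8\\ 0&0&1&2&6\\ 0&-3&-6&-15&-36\\ 1&4&6&12&24
   \end{pmatrix*}.
\]
The bottom right entries of $G^0,\ldots,G^4$ are $1$, $24$, $211$, $1380$ and
$8077$, so
\[
  \gr(t)=1+23t+187t^2+1169t^3+6697t^4+\cdots\;.
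\]
\end{example}


\section{Cost of the computation}\label{S:Cost}

By the Hardy--Ramanujan formula~\cite{HR}, one has $p(n)=O(c^{\sqrt n})$ for
$c=e^{\pi\sqrt{2/3}}$.  Here $c^2=169.05\ldots$ and $c^3=2197.99\ldots$\,.

\begin{corollary}\label{C:Cost}
The matrix $G$ can be computed in time and space $n^{O(1)}p(n)^2$, which is
$O(d^{\sqrt n})$ for some $d<170$.  The numbers $g_0,\ldots,g_L$ can be
computed in time $(nL)^{O(1)}p(n)^2$.
\end{corollary}
\begin{proof}
The first claim follows from Corollary~\ref{C:Counting} and~\eqref{E:Weight}.
For the second, multiply $e_\iota$ by $G$ repeatedly.  By~\eqref{E:Power}, the
entries of $G^\ell e_\iota$ have absolute value at most $2^n(n!)^\ell$.
\end{proof}

This completes the proof of (a), (b) and (c).  The bounds are theoretical; we
have not compared running times with those reported in~\cite{Gebhardt}.
\smallskip

The matrix $G$ has negative entries, while the matrix $\TT$ of~\cite{Gebhardt}
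counts transitions.  We did not need $\TT$, but Lemma~\ref{L:Step} yields it
too, within the original time bound.  Put $\varphi(X)=\tau(\A\setminus X)$.  By
definition, $\TT_{\beta,\varphi(X)}$ is the number of transitions of $\T$ from
$X$ to states $Y$ with $\varphi(Y)=\beta$.

\begin{proposition}\label{P:Recover}
There is an invertible matrix $R$ with $Re_{\varphi(X)}=\rho(X)$ for all
$X\subseteq\A$.  The matrix $\TT$ is well defined and agrees with $R^{-1}GR$
outside the row~$[n]$.  It can be computed in time $n^{O(1)}p(n)^3$, which is
$O(d^{\sqrt n})$ for some $d<2198$.
\end{proposition}
\begin{proof}
For a partition $\alpha=[a_1,\ldots,a_r]$, identify $e_\alpha$ with the
monomial $z_\alpha=z_{a_1}\cdots z_{a_r}$ in commuting variables.  Choosing
$Y\subseteq\A\setminus X$ means cutting each block of $\A\setminus X$ into
intervals.  So, applying~\eqref{E:SignedCount} to each block,
\[
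  \rho(X)=\prod_{i=1}^r\ \sum_{\gamma\vdash a_i}w_\gamma z_\gamma
  \qquad\text{if }\varphi(X)=[a_1,\ldots,a_r]\;,
\]
where $\gamma$ runs over the partitions of $a_i$.  This depends only on
$\varphi(X)$, and it equals $\pm z_{\varphi(X)}$ plus terms with more than $r$
factors.  Hence $R$ exists, and it is triangular with diagonal entries $\pm1$
when $\Part$ is ordered by the number of parts.  For $H=R^{-1}GR$,
Lemma~\ref{L:Step} reads
\[
  He_{\varphi(X)}=\sum_{s\in D,\ S(s)\subseteq X}e_{\varphi(F(s))}\;.
\]
The transitions missing from this sum end in $\emptyset$, and
$\varphi(\emptyset)=[n]$.  Thus $\TT$ agrees with $H$ outside the row $[n]$.
That row is determined by the fact that $n!$ transitions leave each state.

Each column of $R$ is a product of at most $n$ polynomials.  The factors and
the partial products have at most $p(n)$ terms, with coefficients of absolute
value at most $2^n$, so $R$ can be computed in time $n^{O(1)}p(n)^3$.  The same
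time suffices to solve the triangular system $RH=GR$, as the entries of $H$ lie
between $0$ and $n!$.
\end{proof}

Since $\TT$ is well defined, $(\TT^\ell)_{\beta,\iota}$ counts the words of
length $\ell$ that lead from $\A$ to a state $Y$ with $\varphi(Y)=\beta$.
Summing over $\beta\ne[n]$ gives the number of braids of length exactly $\ell$,
which is the form in which (b) is stated in~\cite{Gebhardt}.


\end{document}
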